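\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}

\newcommand{\reach}{\leadsto}
\newcommand{\di}{\delta^{(i)}}
\newcommand{\RB}{R_B^{(i)}}
\newcommand{\RF}{R_F^{(i)}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Oh}{\mathcal{O}}

\title{\bf A Short Average-Case Analysis of\\ Online Topological Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose that the edges of a complete DAG on $n$ nodes arrive in random order and
that a topological order must be kept throughout. Ajwani and Friedrich bounded
the expected runtime by $\Oh(n^2\log^2 n)$ for the algorithm of Pearce and Kelly,
and by $\Oh(n^2\log^3 n)$ for those of Alpern et al.\ and of Katriel and
Bodlaender. We give a short proof that needs no result on random graphs and no
concentration inequality. It also removes a factor $\log n$ from each bound,
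and it lowers the bound on the expected number of edges that invalidate the order
from $\Oh(n^{3/2}\sqrt{\log n})$ to $\Oh(n\log^2 n)$.
\end{abstract}

\section{Introduction}

A dynamic graph algorithm keeps some structure up to date while the graph
changes. For a directed acyclic graph (DAG), one of the most basic structures is
a topological order, that is, a numbering $T$ of the nodes that increases along
every edge. In the online problem, a DAG with $n$ nodes receives $m$ edges one by
one, and $T$ has to be repaired after each of them. This task arises in circuit
evaluation, incremental compilation, pointer analysis and cycle detection.

Marchetti-Spaccamela, Nanni and Rohnert~\cite{MNR} solved it in $\Oh(mn)$ total
time. Alpern et al.\ (AHRSZ)~\cite{AHRSZ} search from both ends of the new edge
and bound each repair by a local measure of its difficulty. Katriel and
Bodlaender (KB)~\cite{KB} gave a variant that runs in time
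$\Oh(\min\{m^{3/2}\log n,\ m^{3/2}+n^2\log n\})$. Pearce and Kelly (PK)~\cite{PK}
proposed a simpler method that does well in experiments. Later worst-case bounds
include $\Oh(n^{2.75})$~\cite{AFM}, $\Oh(\min\{m^{3/2},n^{5/2}\})$~\cite{HKMST}
and $\Oh(n^2\log n)$~\cite{BFGT}, but these are achieved by other algorithms.

Ajwani and Friedrich~\cite{AF} analyzed PK, AHRSZ and KB on a \emph{random edge
insertion sequence} (REIS), which presents all edges of a complete DAG in
uniformly random order. Their proof starts from an asymptotic formula of Pittel
and Tungol~\cite{PT} for the number of comparable pairs in a random DAG. It
transfers this formula and a bound on the maximum degree between two random graph
models, and then sums the cost over several ranges of densities. We know of no
later simplification.

We replace these steps by one estimate (Theorem~\ref{thm:critical}), which
compares the probabilities that a binomial variable equals one and that it is
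positive. It gives the following results for a REIS.
\begin{itemize}
\item PK has expected runtime $\Oh(n^2\log n)$ (Section~\ref{sec:PK}). The bound
in~\cite{AF} is $\Oh(n^2\log^2 n)$.
\item AHRSZ and KB have expected runtime $\Oh(n^2\log^2 n)$
(Section~\ref{sec:AHRSZ}). The bound in~\cite{AF} is $\Oh(n^2\log^3 n)$.
\item For every algorithm, the expected number of edges that invalidate the
current order is $\Oh(n\log^2 n)$ (Section~\ref{sec:inval}). The bound
in~\cite{AF} is $\Oh(n^{3/2}\sqrt{\log n})$.
\end{itemize}

Several ingredients are known. Charging visited nodes to newly comparable pairs
(Theorem~\ref{thm:nodes}) and the reduction in Section~\ref{sec:AHRSZ} are
from~\cite{AF}, and the former builds on~\cite{KB}. Exposing the descendants of a
node from left to right goes back at least to Simon~\cite{Simon} and to Simon,
Crippa and Collenberg~\cite{SCC}. Theorem~\ref{thm:arrival} is the usual device
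behind Russo's formula~\cite{Russo} and backwards analysis~\cite{Seidel}. We
reprove all of these in the form we need. What we add is to count the single edges
on which reachability depends, and to do so with one further edge forced to be
present. The forced edge makes any control of degrees unnecessary.

Section~\ref{sec:algo} recalls the cost of one insertion, and
Section~\ref{sec:model} sets up the model. Sections~\ref{sec:PK}--\ref{sec:inval}
contain the analysis, and Section~\ref{sec:disc} lists what remains open.

\section{Algorithms}\label{sec:algo}

We write $x\reach y$ if there is a directed path from $x$ to $y$, allowing $x=y$.
Let $(u,v)$ be the $i$-th edge and let $T$ be the order just before it is
inserted. The edge is \emph{invalidating} if $T(v)<T(u)$. With reachability taken
before the insertion, put
\begin{align*}
 \RB&:=\{x \mid x\reach u,\ T(v)\le T(x)\},\\
 \RF&:=\{y \mid v\reach y,\ T(y)\le T(u)\},
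\end{align*}
and $\di:=\RB\cup\RF$. These sets are empty unless the edge is invalidating. For a
set $K$ of nodes, $\|K\|$ is the number of edges touching $K$ just after the
insertion, and $w(K):=|K|+\|K\|$. We call $K$ a \emph{cover} if it contains $x$ or
$y$ whenever $T(y)<T(x)$ and $x\reach y$ holds after the insertion.

All three algorithms spend constant time on an edge that is not invalidating.
Their costs for an invalidating edge are as follows.
\begin{itemize}
\item \textbf{PK}~\cite{PK} finds $\RB$ and $\RF$ by two depth-first searches,
sorts them, and reassigns their positions. This takes time
$\Oh(\|\di\|+|\di|\log|\di|)$.
\item \textbf{AHRSZ}~\cite{AHRSZ} balances a forward against a backward search and
relabels a cover. This takes time $\Oh(w(K)\log w(K))$, where $K$ is a cover that
minimizes $w$.
\item \textbf{KB}~\cite{KB} uses a different balancing rule. It relabels a cover
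$K\subseteq\di$ in time $\Oh(w(K)\log w(K))$.
\end{itemize}
These costs are also the starting point of~\cite{AF}. They are the only facts that
we take from the literature.

\section{Random Graph Model}\label{sec:model}

For the analysis we name the nodes $1,\dots,n$ so that the edges of the complete
DAG are the $N:=\binom n2$ pairs $(u,v)$ with $u<v$. Thus ``$<$'' between nodes
refers to these names and not to $T$. We call $u$ the tail and $v$ the head of
$(u,v)$. The initial order $T$ is arbitrary. We write $q:=1-p$ and
$H_n:=\sum_{k=1}^n 1/k$.

To generate a REIS, give each edge $f$ an independent arrival time $t(f)$, uniform
in $[0,1]$, and insert the edges by increasing time. The graph $G_p$ of the edges
with $t(f)\le p$ contains each edge independently with probability $p$, so it is
the random DAG of Barak and Erd\H{o}s~\cite{BE}. The graph just after the insertion
of $f$ is $G_{t(f)}$.

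\begin{thm}\label{thm:arrival}
If $\mathcal A$ is a set of graphs that all contain the edge $f$, then
\[
 \Pr[G_{t(f)}\in\mathcal A]=\int_0^1\Pr[G_p\in\mathcal A]\,\frac{dp}{p}.
\]
\end{thm}
\begin{proof}
Given $t(f)=p$, the graph $G_{t(f)}$ is distributed as $G_p$ conditioned on the
event $f\in G_p$, which has probability $p$. Now integrate over $p$.
\end{proof}

\section{Analysis of PK}\label{sec:PK}

The idea is that a node enters $\RB$ only when it gains a descendant. Late in the
sequence, when degrees are large, this rarely happens.
Theorems~\ref{thm:nodes} and~\ref{thm:edges} below give
$\sum_i|\di|\le n^2$ and $\Ex\sum_i\|\di\|\le 4n^2H_n$. Since $|\di|\le n$, summing
the cost of PK over all $N$ insertions yields our first result.

\begin{thm}\label{thm:PK}
On a REIS, PK runs in expected time $\Oh(n^2\log n)$.
\end{thm}

Both bounds hold however the topological orders are chosen, and this lets us treat
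only $\RB$. Indeed, reverse all edges, reverse each order $T$, and rename each node
$x$ as $n+1-x$. This turns a REIS into a REIS and exchanges $\RB$ with $\RF$.

Call an edge $f=(u,v)$ of a graph $G$ \emph{critical for $x$} if $x\reach v$ holds
in $G$ but not in $G-f$. Let $c_x(G)$ be the number of such edges.

\begin{thm}\label{thm:nodes}
If $x\in\RB$, then the $i$-th edge is critical for $x$ just after its insertion.
Moreover, $\sum_{i=1}^N|\di|\le n(n-1)$.
\end{thm}
\begin{proof}
Let $(u,v)$ be the $i$-th edge. Since $x\reach u$, we have $x\ne v$, and
$x\reach v$ holds after the insertion. It did not hold before, because
$T(v)\le T(x)$. So the edge is critical for $x$. In particular $x$ gains a
descendant, which can happen at most $n-x$ times. Hence $\sum_i|\RB|\le N$, and the
same holds for $\RF$.
\end{proof}

The next theorem is the core of the analysis.

\begin{thm}\label{thm:critical}
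For every node $x$, every edge $e$ and $0<p<1$,
\[
 \Ex\bigl[c_x(G_p)\bigm| e\in G_p\bigr]\le 1+\sum_{k=1}^{n-1}q^{(k-1)/2}.
\]
\end{thm}
\begin{proof}
We condition on $e\in G_p$ throughout, which does not affect the other edges. For
$v>x$, let $A_v:=\{u<v\mid x\reach u\}$, and let $Z_v$ be the number of edges of
$G_p$ from $A_v$ to $v$. Then $x\reach v$ if and only if $Z_v\ge1$. A critical edge
with head $v$ exists if and only if $Z_v=1$, and it is then unique. So $c_x(G_p)$
is the number of nodes $v>x$ with $Z_v=1$.

Only the $(k+1)$-th smallest node reachable from $x$ can satisfy both $|A_v|=k$ and
$Z_v\ge1$. Hence, for each $k\ge1$,
\begin{equation}\label{eq:one}
 \sum_{v>x}\Pr\bigl[|A_v|=k,\ Z_v\ge1\bigr]\le1 .
\end{equation}

Suppose that $v$ is not the head of $e$. The set $A_v$ is determined by the edges
whose heads are smaller than $v$. Given $|A_v|=k$, the variable $Z_v$ is therefore
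binomial with parameters $k$ and $p$. For such a variable $Z$, the inequality of
arithmetic and geometric means gives
\[
 \frac{\Pr[Z=1]}{\Pr[Z\ge1]}=\frac{kpq^{k-1}}{1-q^k}
 =\frac{kq^{k-1}}{1+q+\dots+q^{k-1}}\le q^{(k-1)/2}.
\]
Consequently,
\[
 \Pr[Z_v=1]\le\sum_{k=1}^{n-1}q^{(k-1)/2}\,\Pr\bigl[|A_v|=k,\ Z_v\ge1\bigr].
\]
Sum this over all such $v$ and apply~\eqref{eq:one}. The head of $e$ contributes at
most~$1$ more.
\end{proof}

\begin{thm}\label{thm:edges}
On a REIS, $\displaystyle\Ex\sum_{i=1}^N\|\di\|\le4n^2H_n$.
\end{thm}
\begin{proof}
Fix a node $x$ and an edge $e$ of the complete DAG incident to $x$. Let $W_{x,e}$ be
the number of insertions $i$ such that $x\in\RB$ and $e$ is among the first $i$
edges. Then $\sum_i\|\RB\|\le\sum_{x,e}W_{x,e}$. By Theorem~\ref{thm:nodes},
$W_{x,e}$ is at most the number of edges $f$ such that $e\in G_{t(f)}$ and $f$ is
critical for $x$ in $G_{t(f)}$. Theorems~\ref{thm:arrival}
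and~\ref{thm:critical} now give
\begin{align*}
 \Ex\,W_{x,e}
 &\le\int_0^1\sum_f\Pr\bigl[e\in G_p,\ f\text{ is critical for $x$ in }G_p\bigr]
      \,\frac{dp}{p}\\
 &=\int_0^1\Ex\bigl[c_x(G_p)\bigm| e\in G_p\bigr]\,dp
 \ \le\ 1+\sum_{k=1}^{n-1}\frac{2}{k+1}\ \le\ 2H_n ,
\end{align*}
where the equality uses $\Pr[e\in G_p]=p$. There are $n(n-1)$ pairs $(x,e)$, so
$\Ex\sum_i\|\RB\|\le2n^2H_n$. The same holds for $\RF$, and
$\|\di\|\le\|\RB\|+\|\RF\|$.
\end{proof}

\section{Analysis of AHRSZ and KB}\label{sec:AHRSZ}

As in~\cite{AF}, the other two algorithms are handled by comparing their covers
with $\di$.

\begin{thm}\label{thm:AHRSZ}
On a REIS, AHRSZ and KB run in expected time $\Oh(n^2\log^2 n)$.
\end{thm}
\begin{proof}
Let $(u,v)$ be the $i$-th edge. Suppose that $T(y)<T(x)$ and that $x\reach y$ after
the insertion. The path must use the new edge, so $x\reach u$ and $v\reach y$ held
before. Then $T(v)\le T(y)<T(x)$, and hence $x\in\RB$. Thus $\di$ is a cover.

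The set $K$ in the cost of AHRSZ therefore satisfies $w(K)\le w(\di)$. The same is
true for KB, where $K\subseteq\di$. Since $w(\di)\le n^2$, both algorithms spend
time $\Oh(1+w(\di)\log n)$ on the $i$-th edge. Theorems~\ref{thm:nodes}
and~\ref{thm:edges} give $\Ex\sum_i w(\di)=\Oh(n^2\log n)$.
\end{proof}

\section{Bounding the number of invalidating edges}\label{sec:inval}

The same argument shows that few edges require any repair at all.

\begin{thm}\label{thm:inval}
For every algorithm that maintains a topological order, the expected number of
invalidating edges among the first $m$ edges of a REIS is at most
$\min\{m,\ n(1+H_n\ln n)\}$.
\end{thm}
\begin{proof}
The bound $m$ is trivial. Fix a node $x$, and let $d_x(G)$ be the number of edges
with tail $x$ that are critical for $x$ in $G$. Define $A_v$ and $Z_v$ in $G_p$ as
in the proof of Theorem~\ref{thm:critical}, now without conditioning on an edge.
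Inequality~\eqref{eq:one} holds for the same reason as before. Given $|A_v|=k$, the
edge $(x,v)$ is present and critical for $x$ with probability
$pq^{k-1}\le(1-q^k)/k$. Hence
\[
 \Ex\,d_x(G_p)\le\sum_{k=1}^{n-1}\frac1k\sum_{v>x}\Pr\bigl[|A_v|=k,\ Z_v\ge1\bigr]
 \le H_n .
\]
(This is the logarithmic bound of Simon~\cite{Simon} for the transitive
reduction.) Also $\Ex\,d_x(G_p)\le np$, since $d_x$ is at most the out-degree of $x$.

If the $i$-th edge is invalidating and has tail $x$, then $x\in\RB$. By
Theorem~\ref{thm:nodes}, the edge is critical for $x$ just after its insertion. By
Theorem~\ref{thm:arrival}, the expected number of invalidating edges with tail $x$
is thus at most
\[
 \int_0^1\Ex\,d_x(G_p)\,\frac{dp}{p}
 \le\int_0^{1/n}n\,dp+\int_{1/n}^1\frac{H_n}{p}\,dp=1+H_n\ln n .
\]
Summing over $x$ completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:PK}, \ref{thm:AHRSZ} and~\ref{thm:inval} imply the three results
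of Ajwani and Friedrich and strengthen each of them. Their experiments~\cite{AF}
placed the cost of AHRSZ between $n^2\log n$ and $n^2\log^2n$, and its number of
invalidating edges between $n\log n$ and $n\log^2n$. The upper ends of both ranges
are now proved. For PK the experiments point to $\Theta(n^2)$, and our bound is
still a factor $\log n$ above this. Closing that gap remains open, as does a sharp
analysis of the runtime when only $m\ll n^2$ edges are inserted.

\end{document}
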